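\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{inclination}{Inclination lemma}
\newtheorem*{elementary}{Elementary perturbation lemma}
\newtheorem*{connecting}{Connecting lemma}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\cB{\mathcal{B}} \def\cD{\mathcal{D}}
\def\cG{\mathcal{G}} \def\cU{\mathcal{U}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}
\title{A short proof of topological mixing\\ for $C^1$-generic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abdenur and Crovisier showed that the locally maximal chain-transitive sets of
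$C^1$-generic diffeomorphisms, conservative or not, split into finitely many disjoint
mixing pieces. We give a simpler proof. The closing lemma that it requires is derived
from the elementary perturbation lemma alone, by minimizing a determinant, the length of
a pseudo-orbit and the size of a partition. It is never applied at a point of small period.
\vskip 2mm

\begin{description}
\item[\bf Key words:] Topological mixing, generic diffeomorphism, closing lemma, homoclinic class.
\item[\bf MSC 2020:] 37B20, 37C20, 37C25, 37C29.
\end{description}
\end{abstract}

\section{Introduction}

Smale's spectral decomposition~\cite{smale} cuts the non-wandering set of an Axiom~A
diffeomorphism into finitely many transitive sets. Bowen~\cite{bowen} cut each of them
again into disjoint compact pieces, cyclically permuted, whose return map $F$ is
\emph{topologically mixing}: if $A,B$ are non-empty open subsets of a piece, then $F^n(A)$
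meets $B$ for all large $n$.
\medskip

Much of this survives without hyperbolicity, for generic systems. Let $M$ be a compact
Riemannian manifold without boundary, of dimension $d$. Throughout, $\cD$ is either the
space $\diff^1(M)$ with the $C^1$-topology, or its subspace $\diff^1_\omega(M)$ of
diffeomorphisms preserving a volume or symplectic form $\omega$. In the second case we
assume $d\geq 2$, which rules out the rotations of the circle. All perturbations are made
inside $\cD$.

On a connected manifold, generic conservative diffeomorphisms are transitive, and so are
generic diffeomorphisms with no trapping region~\cite{bc,abc}. The passage from
transitivity to mixing was made for flows in~\cite{aab}. For conservative surface
diffeomorphisms it was posed as a problem in~\cite{survey}, and the general answer is due to
Abdenur and Crovisier~\cite{ac}.

\begin{theorem}\label{t.global}
Let $M$ be connected. A generic element of $\diff^1(M)$ is topologically mixing as soon as
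it is transitive. A generic element of $\diff^1_\omega(M)$ is topologically mixing.
\end{theorem}

Under partial hyperbolicity with one-dimensional center, ``generic'' can be improved to
``open and dense'', see~\cite{cp}.
\medskip

The main result of~\cite{ac} is a local statement. A non-empty invariant compact set
$\Lambda$ is \emph{locally maximal} if $\Lambda=\bigcap_{n\in\ZZ}f^n(U)$ for some open set
$U$. It is \emph{chain-transitive} if any two of its points are joined, for every
$\varepsilon>0$, by an \emph{$\varepsilon$-pseudo-orbit} in $\Lambda$, that is by a
sequence $y_0,\dots,y_n$, $n\geq1$, with $\dist(f(y_{i-1}),y_i)<\varepsilon$.

\begin{theorem}\label{t.main}
For $f$ in a dense $G_\delta$ subset $\cG$ of $\cD$, every locally maximal chain-transitive
set $\Lambda$ has a unique finite partition into non-empty compact sets
$\Lambda_1,\dots,\Lambda_\ell$ which are invariant and topologically mixing under $f^\ell$.

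If $p,q\in\Lambda_i$ are hyperbolic periodic points with the same stable dimension, then:
\begin{itemize}
\item[--] the least $n\geq1$ for which $W^u(f^n(p))\cap W^s(p)\cap\Lambda$ is non-empty is $\ell$;
\item[--] the closure of $W^u(p)\cap W^s(q)\cap\Lambda$ is $\Lambda_i$.
\end{itemize}
\end{theorem}

Theorem~\ref{t.global} is the case $\Lambda=M$. Indeed $M$ is chain-transitive in both
situations (by Poincar\'e recurrence in the second), and connectedness forces $\ell=1$.
\medskip

Our purpose is to give a simpler proof of theorem~\ref{t.main}. The only earlier proof we
know is that of~\cite{ac}, and we owe it the plan: define $\ell$ from homoclinic
intersections, compare it to the other periods by means of a cycle, and show that two
pieces cannot meet by closing an orbit with a period that $\ell$ does not divide. We also
take from~\cite{ac} the key remark that when such a loop is cut in two, one of the halves
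has the same property. Tiles and shortcuts come from the proofs of the connecting
lemma~\cite{hayashi,arnaud,bc}. The simplifications are the following.
\begin{itemize}
\item[--] Pugh's algebraic lemma~\cite{pugh,pr}, the hard linear step of the closing lemma,
is quoted in~\cite{ac}. We replace it by lemma~\ref{l.norms}, which is proved in a few
lines and has an explicit constant. The normalization of matrices behind it is that of
Barthe~\cite{barthe} and Gurvits--Samorodnitsky~\cite{gs}; we have not seen it applied to
closing lemmas.
\item[--] In~\cite{ac} the supports of the perturbations are made disjoint by an iterative
process, along which their radii have to be controlled. Here one minimal partition does
this (proposition~\ref{p.sparse}).
\item[--] No closing lemma at periodic points is needed, so that non-resonance and
circumventable orbits do not enter the control of the period. Smale's homoclinic theorem
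and shadowing are not needed either.
\end{itemize}
Like~\cite{ac}, we quote the usual connecting lemmas for orbits and for pseudo-orbits. They
give no control of the connecting time modulo $\ell$; that control is proved in full in
section~\ref{s.closing}.

\section{Homoclinic relations and their period}\label{s.period}

In this section $f$ is any diffeomorphism, $U$ is open and $\Lambda=\bigcap_n f^n(U)$ is
compact. For hyperbolic periodic points $p,q\in\Lambda$, let $T(p,q)$ be the set of points
\emph{of $\Lambda$} where $W^u(p)$ and $W^s(q)$ meet transversally. We write $p\to q$ when
it is non-empty, and we define $T(O,O')$ in the same way for two orbits. Note that
$p\in T(p,p)$.

\paragraph{\bf 2.1\quad Concatenation.}
We use Palis' lemma~\cite{palis} in the following form.

\begin{inclination}
Let $q=f^r(q)$ be hyperbolic, let a submanifold $\Sigma$ meet $W^s(q)$ transversally at
$x$, and let $y\in W^u(q)$. There are discs $\Sigma_n\subset\Sigma$ shrinking to $x$ such that
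$f^{nr}(\Sigma_n)$ converges in the $C^1$-topology to a disc around $y$ in $W^u(q)$. The
intermediate iterates of $\Sigma_n$ can be kept, for large $n$, arbitrarily close to the
union of the forward orbit of $x$ and the backward orbit of $y$.
\end{inclination}

\begin{lemma}\label{l.concat}
Let $A,B$ be neighborhoods of $x\in T(p,q)$ and $y\in T(q,q')$, and let $f^r$ fix $p,q,q'$.
Then $A\cap f^{-nr}(B)$ meets $T(p,q')$ for all large $n$. In particular $p\to q'$ and
$x,y\in\overline{T(p,q')}$.
\end{lemma}
\begin{proof}
Take for $\Sigma$ a small disc around $x$ in $W^u(p)$. For large $n$, the disc
$f^{nr}(\Sigma_n)$ cuts $W^s(q')$ transversally near $y$. The orbit of this intersection
stays near those of $x$ and $y$, so it lies in $U$, hence in $\Lambda$.
\end{proof}

\paragraph{\bf 2.2\quad The mixing pieces.}
The relation $\to$ is thus reflexive, transitive and $f$-invariant. If $p$ has period $r$,
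the set $\{n\in\ZZ:\ p\to f^n(p)\}$ is stable under addition and contains $\pm r$. It is
therefore a group $\ell\ZZ$, with $\ell$ dividing $r$. We set
$$\Lambda_i=\overline{T(f^i(p),f^i(p))},\qquad\text{so that } f(\Lambda_i)=\Lambda_{i+1}.$$

\begin{proposition}\label{p.pieces}
Assume that $T(O,O')$ is dense in $\Lambda$ whenever $O,O'\subset\Lambda$ are hyperbolic
periodic orbits with the same stable dimension as $p$. Then:
\begin{itemize}
\item[--] on the points of these orbits, $\to$ is an equivalence relation with $\ell$
classes, those of $f(p),\dots,f^\ell(p)$;
\item[--] $\overline{T(q,q')}=\Lambda_i$ for all $q,q'$ in the class of $f^i(p)$;
\item[--] $\Lambda_{i+\ell}=\Lambda_i$, $\ \Lambda=\Lambda_1\cup\dots\cup\Lambda_\ell$, and
$f^\ell$ is topologically mixing on each $\Lambda_i$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $q\to q'$. By assumption $q'\to f^n(q)$ for some $n$, so $q\to f^n(q)$. The group
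property for $q$ gives $f^n(q)\to q$, hence $q'\to q$. Thus $\to$ is an equivalence
relation, and by assumption each class contains an iterate of $p$.

For $q,q',q''$ in one class, lemma~\ref{l.concat} shows that $\overline{T(q,q'')}$ contains
$T(q,q')$ and $T(q',q'')$. So $\overline{T(q,q')}$ depends only on the class. This gives the
second item and $\Lambda_{i+\ell}=\Lambda_i$. If $O$ is the orbit of $p$, the union of the
$\Lambda_i$ is then $\overline{T(O,O)}=\Lambda$.

Let $A,B$ be open sets meeting $\Lambda_0$ and let $k\in\{0,\ell,\dots,r-\ell\}$. Both
$f^k(A)$ and $B$ meet $T(p,p)$. By lemma~\ref{l.concat}, $f^{k+nr}(A\cap\Lambda_0)$ meets $B$
for all large $n$. Hence $f^\ell$ is mixing on $\Lambda_0$, and on its images.
\end{proof}

What is missing for theorem~\ref{t.main} is mainly that the pieces be disjoint.

\section{Closing orbits with a constraint on the period}\label{s.closing}

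Fix $f\in\cD$ and an integer $\ell\geq0$. A \emph{loop} of length $n\geq 1$ is any sequence
$(y_i)_{i\in\ZZ/n\ZZ}$ in $M$. It is \emph{admissible} if $n\notin\ell\ZZ$; for $\ell=0$
this is no restriction. Its \emph{jumps} are the sets $J_i=\{f(y_{i-1}),y_i\}$. The
\emph{size} of $J_i$ is $e_i=\diam J_i$, and $J_i$ is \emph{trivial} if $e_i=0$.

\begin{theorem}\label{t.closing}
For each neighborhood $\cU$ of $f$ in $\cD$ there is $N\geq1$ with the following property.
Let $U$ be open and let $X$ be a finite set such that $X,f(X),\dots,f^N(X)$ are pairwise
disjoint subsets of $U$. Assume that for every $\varepsilon>0$ there is an admissible loop
in $U$ each of whose non-trivial jumps lies in a ball $B(x,\varepsilon)$, $x\in X$.

Then some $g\in\cU$ has a periodic orbit in $U$ whose period is not in $\ell\ZZ$.
\end{theorem}

We will first show that a loop can be closed when few of its points lie near each jump. To
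obtain such a loop, we will spread each jump over $N$ iterates.

\subsection{A lemma on Euclidean norms}

The next lemma divides a displacement into $N$ steps, each of which is small in its own
prescribed norm.

\begin{lemma}\label{l.norms}
Let $\|\cdot\|_1,\dots,\|\cdot\|_N$ be Euclidean norms on $\RR^d$. There is a Euclidean norm
$|\cdot|$ such that any $a,b\in\RR^d$ are joined by points $a=a_0,a_1,\dots,a_N=b$ satisfying,
for $1\leq k\leq N$ and $w\in\RR^d$,
$$|a_k-a|\leq|b-a|\qquad\text{and}\qquad
\|w\|_k\leq\|a_k-a_{k-1}\|_k\ \Longrightarrow\ |w|\leq\frac dN\,|b-a|.$$
\end{lemma}
\begin{proof}
Write $\|v\|_k^2=\langle A_k^{-1}v,v\rangle$ with $A_k$ symmetric positive definite, and let
$$\varphi(s_1,\dots,s_N)=\log\det\big(e^{s_1}A_1+\dots+e^{s_N}A_N\big).$$
Since $\varphi(s)\geq d\cdot s_k+\log\det A_k$ for each $k$, this function has a minimum on
the hyperplane $\sum s_k=0$. The statement is unchanged if a norm $\|\cdot\|_k$ is multiplied
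by a constant, so we may assume that the minimum is at $s=0$. A linear change of coordinates
replaces each $A_k$ by $PA_kP^{t}$ and adds a constant to $\varphi$, so we may also assume
that $\sum A_k=\id$. Let $|\cdot|$ be the standard norm in these coordinates.

The derivatives $\partial_k\varphi(0)=\operatorname{tr}A_k$ are all equal, and their sum is
$d$. Hence $0<A_k\leq\frac dN\id$. Put $v=b-a$ and $a_k=a+(A_1+\dots+A_k)v$. Then
$|a_k-a|\leq|v|$, and $\|w\|_k\leq\|A_kv\|_k$ implies
$$|w|^2\leq\tfrac dN\langle A_k^{-1}w,w\rangle\leq\tfrac dN\langle A_kv,v\rangle
\leq\big(\tfrac dN\big)^2|v|^2.\qedhere$$
\end{proof}

\subsection{Sparse loops}

The only perturbation used in this section is the following standard one (see~\cite{pr},
or~\cite[section 2]{bcf}). It is obtained in charts by cutting off constant vector fields,
or their Hamiltonians.

\begin{elementary}
For each neighborhood $\cU$ of $f$ in $\cD$ there are $R\geq1$ and $\delta_0>0$ as follows.
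Consider finitely many pairs $(u_i,v_i)$ with $\dist(u_i,v_i)<\delta_0$, such that the closed
balls $\overline B(v_i,R\dist(u_i,v_i))$ are pairwise disjoint (radius $0$ is allowed). Then
there is $h$ such that $h\circ f\in\cU$ and $h(u_i)=v_i$ for all $i$.
\end{elementary}

All our shortcuts come from one remark.

\begin{lemma}\label{l.shortcut}
Consider pairwise disjoint subsets of $M$, called cells, and an admissible loop whose
non-trivial jumps each lie in a cell. Some of its points form an admissible loop with the same
property, which has no repeated point and at most one point in each cell.
\end{lemma}
\begin{proof}
Add singletons to the cells so as to cover $M$. Among the admissible loops made of the given
points and having each jump in a cell, let $(y_i)$ be a shortest one, of length $n$. If $y_i$ and
$y_j$ share a cell, with $i<j<i+n$, then the loops $(y_i,\dots,y_{j-1})$ and
$(y_j,\dots,y_{i+n-1})$ also have each jump in a cell. Their lengths add up to $n$, so one
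of them is admissible, a contradiction.
\end{proof}

\begin{proposition}\label{p.sparse}
Given $\cU$ and $D\geq1$, there are $L\geq1$ and $\delta>0$ as follows. Let $(y_i)$ be an
admissible loop such that, for each $i$, one has $e_i<\delta$ and the ball
$\overline B(y_i,Le_i)$ contains $y_j$ for at most $D$ indices $j$. Then some $g\in\cU$ has a
periodic orbit made of points $y_i$, whose period is not in $\ell\ZZ$.
\end{proposition}
\begin{proof}
Set $C=2R+2$, $L=C^{2D}$ and $\delta=\delta_0/L$. For a set of indices $I$, let
$J_I=\bigcup_{i\in I}J_i$ and $e_I=\max_{i\in I}e_i$. Call $I$ \emph{tight} if
$$\#I\leq D\qquad\text{and}\qquad\diam J_I\leq C^{\#I-1}e_I.$$
Singletons are tight. Partition the indices into as few tight sets as possible. We claim that
distinct blocks $I,I'$ satisfy
\begin{equation}\label{e.apart}
\dist(J_I,J_{I'})>R\,(\diam J_I+\diam J_{I'}).
\end{equation}
Otherwise their union $H$ satisfies
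$$\diam J_H\leq(R+1)(\diam J_I+\diam J_{I'})\leq C^{\#H-1}e_H\leq Le_H.$$
If $i\in H$ has $e_i=e_H$, then all the $y_j$, $j\in H$, lie in $\overline B(y_i,Le_i)$. So
$\#H\leq D$ and $H$ is tight, against minimality.

The sets $J_I$ are thus disjoint, and we apply lemma~\ref{l.shortcut} with them as cells.
The new admissible loop $(v_i)$ has its jumps $\{f(v_{i-1}),v_i\}$ in distinct cells, which
have diameter less than $\delta_0$. By~\eqref{e.apart}, the elementary perturbation lemma
applies to these pairs. Then $(v_i)$ is a periodic orbit of $h\circ f$. Its points are
distinct, so its period is its length.
\end{proof}

\subsection{Proof of theorem~\ref{t.closing}}

\paragraph{\rm\emph{Tiles and constants.}}
Let $\Omega$ be an open Euclidean ball of $\RR^d$, and fix a grid of half-open dyadic cubes
such that the center of $\Omega$ lies on no face. The \emph{tiles} of $\Omega$ are the
maximal cubes $Q$ with $\dist(Q,\RR^d\setminus\Omega)\geq3\diam Q$. They partition $\Omega$
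(this is Whitney's decomposition), and maximality gives
$\dist(Q,\RR^d\setminus\Omega)<8\diam Q$. Let $\widehat Q\subset\Omega$ be the closed
$(2\diam Q)$-neighborhood of $Q$. The distance from any of its points to
$\RR^d\setminus\Omega$ is between $\diam Q$ and $11\diam Q$. So if $\widehat Q$ meets
$\widehat Q'$, the diameters of $Q$ and $Q'$ differ by a factor at most $11$. Comparing
volumes, each $\widehat Q$ meets at most $D$ sets $\widehat Q'$, where $D$ depends only on $d$.

Proposition~\ref{p.sparse} gives $L,\delta$ for $\cU$ and $D$. We fix an integer $N\geq2Ld$.

\paragraph{\rm\emph{Charts.}}
For $x\in X$, identify a neighborhood of $x$ with a neighborhood of $0$ in $T_xM$ by the
exponential map. Lemma~\ref{l.norms}, applied to the norms $\|v\|_k=\|D_xf^k.v\|$, gives a norm
$|\cdot|$ on $T_xM$. As $f$ is $C^1$, the ratio $\dist(f^k(a),f^k(b))/\|a-b\|_k$ tends to $1$
when distinct points $a,b$ tend to $x$. Hence small enough $|\cdot|$-balls $\Omega_x$
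centered at $x$ satisfy:
\begin{itemize}
\item[(i)] the sets $f^k(\Omega_x)$, for $x\in X$ and $0\leq k\leq N$, are pairwise disjoint,
lie in $U$ and have diameter less than $\delta$;
\item[(ii)] if $a,a'\in\Omega_x$, $1\leq k\leq N$ and
$\dist(f^k(w),f^k(a))\leq L\dist(f^k(a'),f^k(a))$, then $w$ is in the chart and
$\|w-a\|_k\leq2L\|a'-a\|_k$.
\end{itemize}
We tile each $\Omega_x$ in $|\cdot|$-orthonormal coordinates. Each $x\in X$ is interior to a
tile, so there is an admissible loop $(y_i)$ in $U$ whose non-trivial jumps each lie in a
tile. By lemma~\ref{l.shortcut} we may assume that it has no repeated point and at most one
point in each tile.

\paragraph{\rm\emph{Spreading the jumps.}}
Let $y_i$ belong to a tile $Q$ of $\Omega_x$. Then $a=f(y_{i-1})$ and $b=y_i$ are both in
$Q$. By (i), we have $y_{i+k}=f^k(b)$ for $0\leq k\leq N$. These strings of $N+1$ indices,
one for each visited tile, are disjoint and account for all the visits of the loop to the
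sets in (i). Let $a_0,\dots,a_N\in\widehat Q$ be given by lemma~\ref{l.norms}, and put
$$z_{i+k}=f^k(a_k)\qquad(0\leq k\leq N).$$
Outside the strings put $z_j=y_j$. The loop $(z_j)$ is admissible and lies in $U$. Since
$a_0=a$ and $a_N=b$, its only non-trivial jumps are among the pairs
$\{f^k(a_{k-1}),f^k(a_k)\}$, $1\leq k\leq N$. Its jump sizes $e_j$ are thus less than $\delta$.

\paragraph{\rm\emph{The new loop is sparse.}}
For an index $j$ outside the strings, $e_j=0$ and the point $z_j$ is not repeated. For an
index $i+k$ in the string above, we claim that
$$\overline B(z_{i+k},Le_{i+k})\subset f^k(\widehat Q).$$
For $k=0$ the radius is zero. For $k\geq1$, if $f^k(w)$ is in this ball, then (ii) gives
$\|w-a_k\|_k\leq2L\|a_k-a_{k-1}\|_k$. By lemma~\ref{l.norms},
$$|w-a|\leq|w-a_k|+|a_k-a|\leq\Big(\frac{2Ld}N+1\Big)|b-a|\leq2\diam Q,$$
which proves the claim. Now $(z_j)$ visits $f^k(\Omega_x)$ once for each visited tile $Q'$
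of $\Omega_x$, at a point of $f^k(\widehat Q')$. So at most $D$ of these visits are in the
ball, and proposition~\ref{p.sparse} concludes the proof. \qed

\section{Application to generic diffeomorphisms}

\subsection{The generic set}

Let $\cB$ be a countable basis of open sets of $M$, stable under finite unions. The
continuation of a hyperbolic periodic point $p$ is denoted by $p_g$. We choose a dense
$G_\delta$ subset $\cG\subset\cD$ whose elements $f$ have three properties.

\begin{enumerate}
\item\label{g.finite} \emph{For each $n$, there are finitely many points of period at most $n$.}

This is part of the Kupka--Smale theorem; see~\cite{robinson} for the conservative case.

\item\label{g.chain} \emph{Let $K$ be compact and let $x,y\in K$ be joined by
$\varepsilon$-pseudo-orbits in $K$ for every $\varepsilon>0$. Then every neighborhood of
$K$ contains orbit segments $(w,\dots,f^n(w))$, $n\geq1$, with $w$ and $f^n(w)$ arbitrarily
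close to $x$ and $y$.}

This is the generic form of the connecting lemma for pseudo-orbits of~\cite{bc} and, in the
symplectic case,~\cite{abc}. For the localization see~\cite[theorem 6]{approx}
and~\cite[section 3.1]{asterisque}.

\item\label{g.baire} \emph{Let $U,V\in\cB$, $\ell\geq0$, and let $p,q$ be hyperbolic periodic
points with orbits in $U$. If $f$ is a limit of diffeomorphisms $g$ having one of the
properties below, then $f$ has it too, with a hyperbolic orbit in case (a):}
\begin{itemize}
\item[(a)] \emph{$U$ contains a periodic orbit whose period is not in $\ell\ZZ$;}
\item[(b)] \emph{$V$ contains a point of $W^u(p_g)$ whose backward orbit is in $U$ (or the
same for $W^s(p_g)$ and the forward orbit);}
\item[(c)] \emph{$V$ contains a transverse intersection of $W^u(p_g)$ and $W^s(q_g)$ whose
orbit is in $U$.}
\end{itemize}
\end{enumerate}

\begin{proof}[Proof that item~\ref{g.baire} is generic]
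Properties (b), (c), and (a) with a hyperbolic orbit, are open. Locally, $p_g$ is the only
fixed point of some iterate of $g$ in some element of $\cB$. So countably many open subsets
of $\cD$ are involved, and we remove their boundaries, which are closed and nowhere dense.

It remains to see that an orbit as in (a), of period $r$, yields a hyperbolic one after
perturbation. We argue as in~\cite[section 4.2]{ac}, with Franks' lemma in the form
of~\cite[theorem 3.1]{bcf}: a small change of the derivative along a periodic orbit, preserving
$\omega$ in the conservative case, is realized by a small perturbation in $\cD$ which keeps
the orbit and is linear near it in charts. Let $k>\ell$ be a large prime. We make the return
map linear with simple eigenvalues, those of modulus one being primitive $k$-th roots of
unity. If there are none, we are done. Otherwise a small non-zero vector of the center space is
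a point of period $rk\notin\ell\ZZ$ whose orbit is in $U$. Its derivative at the period is the
identity on the center space, which is even-dimensional (and symplectic if $\omega$ is), and
is hyperbolic on an invariant complement. Franks' lemma now makes this point hyperbolic.
\end{proof}

From now on $f\in\cG$, the set $\Lambda$ is locally maximal and chain-transitive, and
$U\in\cB$ satisfies $\Lambda=\bigcap_nf^n(U)$.

The set $\Lambda$ contains a hyperbolic periodic orbit. If it has a periodic point, this is
item~\ref{g.baire}(a) with $\ell=0$. If not, item~\ref{g.chain} allows us to apply
theorem~\ref{t.closing} with $\ell=0$ and $X$ any one point of $\Lambda$, and
item~\ref{g.baire}(a) applies again.

When $\Lambda$ is finite it is reduced to this orbit and theorem~\ref{t.main} is clear. We
assume that it is infinite. By chain-transitivity no periodic point is then isolated in
$\Lambda$. By item~\ref{g.finite} and Baire's theorem, the non-periodic points are dense in
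$\Lambda$.

\subsection{Heteroclinic orbits and periods}

We recall Hayashi's lemma~\cite{hayashi}, in the form given by~\cite{wx,arnaud}, which holds
in $\cD$.

\begin{connecting}
Given a non-periodic point $z$ and a neighborhood $\cU$ of $f$, there is $m\geq1$ such that
every neighborhood $Z$ of $z$ contains a neighborhood $Z'$ as follows. Let
$\Theta=Z\cup\dots\cup f^m(Z)$ and consider orbit segments from a point $x\notin\Theta$ to $Z'$
and from $Z'$ to a point $y\notin\Theta$. Then some $g\in\cU$, equal to $f$ outside $\Theta$,
has an orbit segment from $x$ to $y$ contained in the union of $\Theta$ and the two given
segments.
\end{connecting}

The next consequence is well known (compare~\cite{bd,bc}); we include the proof.

\begin{lemma}\label{l.hetero}
Let $O,O'\subset\Lambda$ be hyperbolic periodic orbits and let $V$ be an open set meeting
$\Lambda$. There are diffeomorphisms $g$ arbitrarily close to $f$ with an orbit in
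$U\cap W^u(O_g)\cap W^s(O'_g)$ which meets $V$. If $\dim W^s(O)\leq\dim W^s(O')$, then
$T(O,O')$ is dense in $\Lambda$.
\end{lemma}
\begin{proof}
Let $E$ be the set of points of $W^u(O)$ whose backward orbit is in $U$. We first show that
$\Lambda\subset\overline E$. Follow finer and finer pseudo-orbits of $\Lambda$, starting on $O$,
until they first leave a small neighborhood of $O$. In the limit we get a point
$z\in\Lambda\cap W^u(O)\setminus O$. Let $y_0\in\Lambda\setminus E$, and use the connecting lemma at
$z$, with $\Theta\subset U$ away from $y_0$, from $O$ and from the $f^{-n}(z)$, $n\geq1$.
Item~\ref{g.chain} provides a segment in $U$ from $Z'$ to a point $y$ close to $y_0$, and we
connect $f^{-1}(z)$ to $y$. By item~\ref{g.baire}(b), $y_0\in\overline E$.

Symmetrically $\Lambda\subset\overline{E'}$, where $E'$ is the set of points of $W^s(O')$ whose
forward orbit is in $U$. Now use the connecting lemma at a non-periodic point of
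$V\cap\Lambda$, with $Z\subset V$ and with $\Theta\subset U$ away from $O\cup O'$. Take for $x$ a
remote backward iterate of a point of $E\cap Z'$, and for $y$ a remote forward iterate of a
point of $E'\cap Z'$. The $g$-orbit of $x$ lies in $U$ and goes from $O$ to $O'$. It meets $V$,
since it follows $f$ until it enters $\Theta$, which it does through $Z$.

Under the condition on dimensions, a further perturbation makes this intersection transverse,
and item~\ref{g.baire}(c) gives the density.
\end{proof}

Proposition~\ref{p.pieces} therefore applies. We fix a hyperbolic periodic point
$p\in\Lambda$, with its integer $\ell$ and its pieces $\Lambda_i$.

\begin{lemma}\label{l.periods}
There is a neighborhood $\cU$ of $f$ such that, for $g\in\cU$, every periodic orbit of $g$
contained in $U$ has its period in $\ell\ZZ$.
\end{lemma}
\begin{proof}
By item~\ref{g.baire}(a) it is enough to consider a hyperbolic periodic point $q\in\Lambda$ of
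$f$, of period $s$, outside the orbit of $p$. We assume $\dim W^s(p)\leq\dim W^s(q)$; in the
other case, reverse time. By lemma~\ref{l.hetero}, after replacing $q$ by an iterate, we have
$p\to q$ and hence $f^s(p)\to q$. The same lemma gives an iterate $p'$ of $p$ and
diffeomorphisms $g$ arbitrarily close to $f$ having a point $x\in W^u(q_g)\cap W^s(p'_g)$ whose
orbit is in $U$.

Let $\tilde p$ be either $p$ or $f^s(p)$. The transverse intersection between $W^u(\tilde p)$ and
$W^s(q)$ persists for $g$, with its orbit in $U$. By the inclination lemma, $x$ is a limit of
points $x_n\in W^u(\tilde p_g)$ whose negative iterates stay in $U$ and avoid a fixed
neighborhood of $x$. We may assume that the positive iterates of $x$ avoid it too. Compose $g$
with a small perturbation of the identity, supported in this neighborhood, that sends $x_n$
to $x$. This creates an intersection of $W^u(\tilde p_g)$ and $W^s(p'_g)$ with orbit in $U$,
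which one more perturbation makes transverse. By item~\ref{g.baire}(c), $\tilde p\to p'$.

So $p$ and $f^s(p)$ are both equivalent to $p'$, and $s\in\ell\ZZ$.
\end{proof}

\subsection{Proof of theorem~\ref{t.main}}

Let $N$ be given by theorem~\ref{t.closing} for the neighborhood $\cU$ of
lemma~\ref{l.periods}. By that lemma, no set $X$ can satisfy the assumptions of
theorem~\ref{t.closing} in $U$. To prove that the pieces are disjoint, suppose that $\Lambda_0$
meets $\Lambda_j$ for some $j\notin\ell\ZZ$. Since $f^\ell$ is mixing on $\Lambda_0=f^{-j}(\Lambda_j)$:
\begin{itemize}
\item[$(*)$] for $z\in\Lambda_0$ and $z'\in\Lambda_j$, there are orbit segments in $\Lambda$ which
start arbitrarily close to $z'$, end arbitrarily close to $z$, and take a time congruent to $-j$
modulo $\ell$.
\end{itemize}

\paragraph{\bf Common points have small period.}
Let $q\in\Lambda_0\cap\Lambda_j$. With $z=z'=q$, the segments in $(*)$ are admissible loops with a
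single jump, arbitrarily close to $q$. As theorem~\ref{t.closing} cannot apply to $X=\{q\}$, the
point $q$ is periodic, of period $r\leq N$. By lemma~\ref{l.periods}, $\ell$ divides $r$. We set
$F=f^r$.

\paragraph{\bf Moving the jump away from $q$.}
Choose disjoint open neighborhoods $B_k\subset U$ of the points $f^k(q)$, $k\in\ZZ/r\ZZ$, such
that $f(B_k)$ meets none of them but $B_{k+1}$. Then choose a closed ball $W$ around $q$ such that:
\begin{itemize}
\item[--] $f^k(W)\subset B_k$ for $0\leq k\leq N$;
\item[--] $q$ is the only point of period at most $N$ in $W$, so that $W\cap\Lambda_0\cap\Lambda_j=\{q\}$;
\item[--] $W$ contains neither $\Lambda_0$ nor $\Lambda_j$ (these sets are infinite).
\end{itemize}
Since $F$ is mixing on $\Lambda_0$, there are $F$-orbits in $\Lambda_0$ going from outside $W$ to
points arbitrarily close to $q$. Following Birkhoff's classical argument, let $z\in\Lambda_0\cap W$ be a
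limit of their last points of entry into $W$. Then $z\neq q$, because $F^{-1}(z)$ is not interior
to $W$. Moreover $z$ is joined to $q$ by arbitrarily fine pseudo-orbits of $f$ in the compact set
$$K=W\cup f(W)\cup\dots\cup f^{r-1}(W).$$
Reversing time, $q$ is joined in the same way to a point $z'\in\Lambda_j\cap W\setminus\{q\}$.

By item~\ref{g.chain} there are orbit segments in $\bigcup B_k$ which start arbitrarily close to
$z$ and end arbitrarily close to $z'$. They go from $B_0$ to $B_0$, so their time is a multiple of
$r$, hence of $\ell$. Together with the segments in $(*)$, they form admissible loops in $U$ with
two jumps, arbitrarily close to $z$ and to $z'$.

Let $X=\{z,z'\}$ and suppose that $f^k(X)$ meets $X$ for some $1\leq k\leq N$. Then $B_k=B_0$, so
$\ell$ divides $k$ and $f^k$ preserves $\Lambda_0$ and $\Lambda_j$. As $z\notin\Lambda_j$ and
$z'\notin\Lambda_0$, it must fix $z$ or $z'$, which the choice of $W$ forbids. So
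theorem~\ref{t.closing} applies to $X$, a contradiction. The sets $\Lambda_1,\dots,\Lambda_\ell$ are
therefore pairwise disjoint.

\paragraph{\bf Uniqueness.}
Let $\Lambda'_1,\dots,\Lambda'_m$ be another partition as in the theorem. The map $f^{\ell m}$ is
mixing on each set of both partitions. Each $\Lambda_i\cap\Lambda'_k$ is invariant under this map, and is open
and closed in $\Lambda$. So it is empty or equal to both $\Lambda_i$ and $\Lambda'_k$, and the
partitions coincide.

\paragraph{\bf Invariant manifolds.}
Let $p,q$ be as in the second part of the theorem. By uniqueness we may assume that the partition
was built from this point $p$, so that $p,q\in\Lambda_0$. The pieces are open and closed in $\Lambda$
and are invariant under $f^\ell$. Hence the stable and unstable manifolds of a hyperbolic periodic
point of $\Lambda$ meet $\Lambda$ only in the piece of that point. So
$W^u(f^n(p))\cap W^s(p)\cap\Lambda$ is empty for $0<n<\ell$. It is non-empty for $n=\ell$, since
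$f^\ell(p)\to p$.

Finally $q\in T(q,q)\cap\Lambda_0$. By proposition~\ref{p.pieces} and disjointness, $q$ is in the
class of $p$, and
$$\Lambda_0=\overline{T(p,q)}\subset\overline{W^u(p)\cap W^s(q)\cap\Lambda}\subset\Lambda_0.$$
This completes the proof. \qed

\end{document}
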